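\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\gs}{\mathfrak{g}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\dom}{\trianglelefteq}

\begin{document}
\title{\bf\Large The exact spectrum of multispin magnons\\ in planar Spin-Matrix theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the spectrum of the infinite planar $PSU(1,2|3)$ Spin-Matrix chain, and of the full one loop $PSU(2,2|4)$ chain, for every momentum and every finite set of excitations. No Bethe ansatz or string hypothesis is assumed. In each symmetry sector, the only possible isolated eigenvalue is that of the BPS magnon bound state. We obtain the exact lowest energy of an excitation with R-charge $J$, $AdS_5$ spin $S$ and momentum $p$. At large charges this dispersion relation is governed by Kepler's equation, and it equals the sharp lower bound on the energy of the classical Spin-Matrix string.
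\end{abstract}

\section{Overview and Motivation}
Spin-Matrix theory (SMT) describes $\mathcal N=4$ SYM close to a BPS bound \cite{HO}. In the planar limit it is a sector of the one loop spin chain, with the 't Hooft coupling replaced by the SMT coupling $\gs$. Its bulk dual is a nonrelativistic string \cite{HHO,HHOO}. The largest such theory has symmetry $PSU(1,2|3)$, and its excitations carry both R-charges and $AdS_5$ spins.

Magnons with R-charge alone are well understood. They obey a BPS dispersion relation \cite{BHM} and form bound states of any number $Q$ of constituents \cite{Dorey}. Chen, Dorey and Okamura placed these in short multiplets of dimension $16Q^2$, but could not rule out bound states in other representations \cite{CDO}. A bound state of one scalar and one derivative is discussed in \cite{BV}. Relativistic strings with infinite or regularised $AdS$ spin were studied in \cite{MTT}. For the $SU(2)$ chain, the spectrum on the infinite line was derived rigorously in \cite{BT}.

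Roychowdhury \cite{R} looked for multispin magnons of the SMT string (see also \cite{R2}). From a small angle expansion with a subtracted divergence, he proposed the three spin relation $E_{NR}-J_1\sim S+3J_2+\frac{\sqrt{\gs}}{2\pi}\Delta\varphi_m$. He left open the derivation of a three spin dispersion relation from the spin chain.

We solve this problem for all values of the charges. Let $J_1\to\infty$ be the vacuum charge, and put $J=J_2+J_3$ and $S=S_1+S_2\ge1$. We prove that the lowest energy of $J$ scalars and $S$ derivatives with total momentum $p\in[0,\pi]$ is
\begin{equation}\label{main}
\Delta-J_1=J+S+\frac{\gs}{2\pi^2}\min_{0\le q\le p/S}\left[\frac{\sin^2\frac{p-(S-1)q}{2}}{J+1}+(S-1)\sin^2\frac q2\right].
\end{equation}
For $S\geq2$ this is the edge of a continuum, and there is no isolated eigenvalue. Equation (\ref{main}) replaces the estimate of \cite{R}, whose coefficient $3$ we do not recover.

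The formula is a special case of Theorems \ref{T1} and \ref{T2}, which give the whole spectrum in every sector of the one loop $PSU(2,2|4)$ chain. The bound states that occur are the ones expected from \cite{CDO}. The new results are the proof that no others contribute to the spectrum of this noncompact supersymmetric chain, the multispin dispersion relation, and its agreement with the string.

The proof combines several known ideas. These are the realisation of the graded Hecke algebra on weight spaces \cite{DAS}, the Yangian commutator of \cite{DNW}, the lattice boost \cite{Tet}, and the link between bound states and discrete series found for the delta function gas in \cite{HOp}.

\section{SMT strings and multispin magnons}
\subsection{Conserved charges}
The gauge fixed bosonic SMT string is a Landau-Lifshitz model on $\mathbb{CH}^2\times\mathbb{CP}^2$ \cite{HHOO,LL}. We take the string to be infinitely long and measure its coordinate $x$ in lattice units.

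Describe $\mathbb{CP}^2$ by a unit vector $U\in\mathbb C^3$, with its phase fixed by $U^\dagger U'=0$. Describe $\mathbb{CH}^2$ by $(\cosh\rho,\,v\sinh\rho)$, where $v\in\mathbb C^2$ is a unit vector. We consider smooth configurations with $|U_1|\to1$ and $\rho\to0$ at both ends. The energy is $\Delta-J_1=J+S+\frac{\gs}{8\pi^2}E$, where $E=E_{sph}+E_{AdS}$ and
\begin{align}
E_{sph}&=\int|U'|^2dx, & J&=\int(1-|U_1|^2)\,dx,\\
E_{AdS}&=\int\left[\rho'^2+\sinh^2\!\rho\,|v'|^2+\sinh^4\!\rho\,({\rm Im}\,v^\dagger v')^2\right]dx, & S&=\int\sinh^2\!\rho\,dx .
\end{align}
The momentum is $p=\theta+k$ modulo $2\pi$, with
\begin{equation}
U_1(+\infty)=e^{-i\theta}U_1(-\infty),\qquad k=\int\sinh^2\!\rho\;{\rm Im}\,v^\dagger v'\,dx .
\end{equation}
Thus $\theta$ is the angle between the end points of the string. By parity we may take $p\in[0,\pi]$.

\subsection{The spectrum}
\begin{proposition}\label{P}
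At fixed $J,S>0$ and $p$, the infimum of $E$ is
\begin{equation}\label{cl}
E_{cl}=\min_{0\le\theta\le p}\left[\frac4J\sin^2\frac\theta2+\frac{(p-\theta)^2}{S}\right].
\end{equation}
No configuration attains it.
\end{proposition}
\begin{proof}
Since $U'$ is orthogonal to $U$, we have $|U_1'|\le\sqrt{1-|U_1|^2}\,|U'|$. The Cauchy-Schwarz inequality gives the familiar BPS bound
\[
4\sin^2\tfrac\theta2=\Big|\int U_1'\,dx\Big|^2\le J\,E_{sph}.
\]
It also gives $k^2\le S\int\sinh^2\!\rho\,|v'|^2dx<S\,E_{AdS}$, where the last step is strict because $\rho'\not\equiv0$. Choose $\theta\in[-\pi,\pi]$. Then $|\theta|+|k|\ge p$, and both bounds increase with $|\theta|$ and $|k|$. Hence $E>E_{cl}$.

For $\theta\neq0$ the first bound is saturated by the Landau-Lifshitz soliton \cite{TW},
\[
U=\Big(\cos\tfrac\theta2-i\sin\tfrac\theta2\tanh\kappa x,\ \ \frac{\sin\frac\theta2\;e^{i\kappa x\cot\frac\theta2}}{\cosh\kappa x},\ \ 0\Big),\qquad \kappa=\frac2J\sin^2\tfrac\theta2 .
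\]
For $\theta=0$, a real profile of growing width has $E_{sph}\to0$. For the second bound take $v=(e^{ikx/S},0)$ and $\sinh^2\!\rho=(S/\ell)f(x/\ell)^2$, with $f$ smooth, compactly supported and $\int f^2=1$. Then $E_{AdS}\to k^2/S$ as $\ell\to\infty$.
\end{proof}

The derivative of the bracket in (\ref{cl}) is a positive multiple of $\theta+\frac SJ\sin\theta-p$, which is concave on $[0,\pi]$. The minimum therefore lies at the smallest nonnegative root of Kepler's equation:
\begin{equation}\label{kepler}
\theta+\frac SJ\sin\theta=p,\qquad E_{cl}=\frac4J\sin^2\frac\theta2+\frac{S}{J^2}\sin^2\theta .
\end{equation}
The slope is $dE_{cl}/dp=2\sin\theta/J$. It vanishes at $p=\pi$ when $S\le J$. When $S>J$ it does not, and the dispersion curve has a cusp there.

\section{A spin chain derivation}
\subsection{The Hamiltonian and its conserved charges}
Every field of $\mathcal N=4$ SYM is obtained from the vacuum scalar $Z$ by acting with equal numbers of oscillators from the two sets \cite{Beisert}
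\[
A^\dagger=(\mathbf a_1^\dagger,\mathbf a_2^\dagger\,|\,\mathbf c_1^\dagger,\mathbf c_2^\dagger),\qquad
B^\dagger=(\mathbf b_1^\dagger,\mathbf b_2^\dagger\,|\,\mathbf d_1^\dagger,\mathbf d_2^\dagger).
\]
Here $\mathbf a,\mathbf b$ are bosons and $\mathbf c,\mathbf d$ are fermions. A derivative is $\mathbf a^\dagger\mathbf b^\dagger$ and a scalar impurity is $\mathbf c^\dagger\mathbf d^\dagger$. In the $PSU(1,2|3)$ sector, $\mathbf b_2$ and $\mathbf d_2$ are unexcited.

A state with $N=\Delta_0-J_1$ oscillator pairs has a wave function $\psi(x;\bar x)$. The entries of $x\in\mathbb Z^N$ are the sites of the $A$ oscillators, and those of $\bar x$ are the sites of the $B$ oscillators. The constraint on each site says that $\bar x$ is a rearrangement of $x$. Let $W_N$ be the space of all square summable functions of such configurations. The group $\Sym_N\times\Sym_N$ permutes the slots $1,\dots,N$ and the slots $\bar1,\dots,\bar N$. Flavour enters only through a symmetry condition: $\psi$ is symmetric in identical bosons and antisymmetric in identical fermions.

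Let $e_{mn}$ be the matrix units on $\ell^2(\mathbb Z)$. Define $G^{(k)}_{mn}=e_{mn}$ acting in slot $k$ and $G^{(\bar k)}_{mn}=-e_{nm}$ acting in slot $\bar k$. Their sum over all slots, $G_{mn}$, generates $gl(\infty)$, and the constraint reads $G_{mm}=0$. Each bond $(m,m+1)$ carries an $su(2)$ algebra $\mathbf L$, with $L_+=G_{m,m+1}$ and $L_-=G_{m+1,m}$. On $W_N$ we have $L_z=0$.

The harmonic action \cite{Beisert}, in its integral form \cite{Zwiebel}, is
\begin{equation}\label{H}
H=\sum_mH_m,\qquad H_m=2\int_0^{\pi/2}\!d\vartheta\,\cot\vartheta\,\big(1-\Pi\,e^{\vartheta(L_+-L_-)}\big)=2h(j).
\end{equation}
Here $\Pi$ projects onto $L_z=0$, $\mathbf L^2=j(j+1)$, and $h(j)=\sum_{i\le j}1/i$. The last equality follows from $\int_0^{\pi/2}\cot\vartheta\,(1-P_j(\cos2\vartheta))\,d\vartheta=h(j)$, where $P_j$ is the Legendre polynomial. The energy is $\Delta-J_1=N+\frac{\gs}{8\pi^2}H$.

On $W_N$ the operator $H$ is bounded and moves each oscillator by at most one site. It commutes with translations, with $\Sym_N\times\Sym_N$, and with the exchange $x\leftrightarrow\bar x$.

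Let $x_{\min}$ be the leftmost occupied site and $d$ the diameter of a configuration. A state of momentum $p$ is $\psi=e^{ipx_{\min}}u$, where $u$ is translation invariant and square summable modulo translations. The operator $H(p)$ acting on $u$ is a trigonometric polynomial in $p$. For $N=1$ it equals $4\sin^2\frac p2$.

\subsection{The spectrum}
We label irreducible representations of $\Sym_N$ by partitions $\mu$, with $(1^N)$ the sign representation, and write $\mu'$ for the transposed partition. The dominance order $Q\dom Q'$ means that $Q_1+\dots+Q_k\le Q'_1+\dots+Q'_k$ for all $k$. Put
\begin{equation}
\varepsilon_n(p)=\frac4n\sin^2\frac p2,\qquad
\Sigma_Q(p)=\Big\{\sum_i\varepsilon_{Q_i}(p_i)\ :\ \sum_ip_i\equiv p\ ({\rm mod}\ 2\pi)\Big\}.
\end{equation}
Let $\sigma_{\mu\nu}(p)$ be the spectrum of $H(p)$ on wave functions of type $(\mu,\nu)$ under $\Sym_N\times\Sym_N$. Its discrete part consists of the isolated eigenvalues of finite multiplicity, and the rest is the essential spectrum.

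\begin{theorem}\label{T1}
For all $N$, $\mu$, $\nu$ and $p$,
\begin{equation}\label{spec}
\sigma_{\mu\nu}(p)=\bigcup_{Q\dom\mu',\ Q\dom\nu'}\Sigma_Q(p).
\end{equation}
A discrete eigenvalue can occur only for $\mu=\nu=(1^N)$, and it then equals $\varepsilon_N(p)$.
\end{theorem}

The proof occupies the next three subsections. We first find the essential spectrum. We then construct rapidity operators and use them to classify the discrete spectrum.

\subsection{Separated clusters}
The following lemma is a lattice version of the HVZ theorem \cite{RS}.

\begin{lemma}\label{L1}
The essential part of $\sigma_{\mu\nu}(p)$ is the union of the sets
\[
\sigma_{\mu_1\nu_1}(q)+\sigma_{\mu_2\nu_2}(p-q).
\]
The union runs over all $q$, all $1\le k<N$, and all types with $k$ and $N-k$ pairs such that $\mu$ is contained in ${\rm Ind}(\mu_1\otimes\mu_2)$ and $\nu$ in ${\rm Ind}(\nu_1\otimes\nu_2)$.
\end{lemma}
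\begin{proof}
Consider configurations whose $k$ leftmost pairs are far from the others. Functions on them embed equivariantly in the representation induced from $W_k\otimes W_{N-k}$, and $H$ acts there as the sum of the two cluster Hamiltonians. On the $(\mu,\nu)$ part at momentum $p$, the spectrum of this decoupled operator is the stated union for that $k$. The union is closed because the fibres depend continuously on $q$.

Take an approximate eigenvector of the decoupled operator, finitely supported modulo translations, and move the second cluster to infinity. This gives a Weyl sequence for $H(p)$, which proves one inclusion.

Conversely, let $\psi_n$ be a Weyl sequence for $H(p)$. Modulo translations there are finitely many configurations of bounded diameter, so we may assume that $\psi_n$ is supported where $d\ge d_n\to\infty$. Let $g_1,\dots,g_{N-1}$ be the gaps between the ordered positions. Choose smooth functions $\chi_k$ of $(g_1,\dots,g_{N-1})/d$ with $\sum\chi_k^2=1$ and $\chi_k=0$ for $g_k<d/N$. They are permutation invariant, and $\|[H,\chi_k]\psi_n\|=O(1/d_n)$. For some $k$, a subsequence of $\chi_k\psi_n$ has norm bounded below. It is then a sequence of approximate eigenvectors of the decoupled operator.
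\end{proof}

\subsection{Rapidity operators}
Let $s_{kl}$ exchange the unbarred slots $k$ and $l$, and write $s_k=s_{k,k+1}$. The contraction $C_{kl}$ sets $x_k=\bar x_l=n$ and sums over $n$. It intertwines the $gl(\infty)$ actions, so it commutes with $H$. A function annihilated by every $C_{kl}$ will be called \emph{traceless}.

For two different slots $i,j$, barred or not, define
\[
r_{ij}=\sum_{m<n}G^{(i)}_{mn}G^{(j)}_{nm}+\frac12\sum_mG^{(i)}_{mm}G^{(j)}_{mm}.
\]
This is the standard solution of the classical Yang-Baxter equation. It obeys
\begin{equation}\label{rr}
r_{ij}^\dagger=r_{ji},\qquad r_{kl}+r_{lk}=s_{kl},\qquad r_{k\bar l}+r_{\bar lk}=-C_{kl}^\dagger C_{kl}.
\end{equation}
For $k=1,\dots,N$ we set
\[
Y_k=\sum_{j\ne k}r_{kj},\qquad X_k=Y_k-\sum_{l>k}s_{kl},
\]
where $j$ runs over all the other $2N-1$ slots. Permutations of the unbarred slots permute the $Y_k$, and permutations of the barred slots commute with them. With $w_k=\#\{l>k:x_l=x_k\}$, the explicit action is
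\begin{equation}\label{X}
X_k\psi=\sum_{\substack{l<k\\x_l>x_k}}s_{kl}\psi-\sum_{\substack{l>k\\x_l<x_k}}s_{kl}\psi-\big(\tfrac12+w_k\big)\psi-\sum_{l:\,\bar x_l=x_k}\ \sum_{n>x_k}\psi\big|_{x_k=\bar x_l=n}.
\end{equation}
We also need the boost $K=\sum_m mH_m$. Call a function \emph{rapid} if it decays faster than every power of $\sum|x_k|$.

\begin{lemma}\label{L2}
On rapid functions,
\begin{gather}
[X_k,X_l]=0,\qquad X_{k+1}=s_kX_ks_k+s_k,\qquad [s_k,X_l]=0\quad(l\ne k,k+1),\label{hecke}\\
[H,X_k]=0,\qquad [K,X_k]=-1,\label{boost}\\
C_{NN}Y_k=Y_kC_{NN}\quad(k<N).\label{CY}
\end{gather}
On traceless rapid functions, $Y_k^\dagger=-Y_k+\sum_{l\ne k}s_{kl}$.
\end{lemma}
\begin{proof}
At a given configuration all the sums converge absolutely. It is therefore enough to treat finitely supported functions, which amounts to working on a finite chain.

Order the slots as $N\prec\dots\prec1\prec\bar1\prec\dots\prec\bar N$. Then $X_k=\sum_{j\succ k}r_{kj}-\sum_{j\prec k}r_{jk}$. The terms of $[X_k,X_l]$ that involve a given third slot cancel by the Yang-Baxter equation. The other relations in (\ref{hecke}) follow from the definition of $X_k$. Equation (\ref{CY}) holds because $C_{NN}(r_{kN}+r_{k\bar N})=0$, and the adjoint follows from (\ref{rr}).

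For (\ref{boost}), write $e_{mn}$ for $G^{(k)}_{mn}$. On $W_N$ we have
\[
Y_k=\sum_{m<n}e_{mn}(G_{nm}-e_{nm})-\tfrac12 .
\]
Fix a bond $(m,m+1)$, and let $\mathbf e$ be its $su(2)$ generators in slot $k$. Apart from the term $e_+(L_--e_-)$, the sum groups into singlets of $\mathbf L$, which commute with $H_m$. Using $[\mathbf L^2,e_z]=e_-L_+-e_+L_-+2e_z$, we find on $L_z=0$ that
\[
e_+(L_--e_-)=\mathbf e\cdot\mathbf L-\tfrac12(e_{mm}+e_{m+1,m+1})-\tfrac12[\mathbf L^2,e_z].
\]
The first two terms are singlets. Between states with $L_z=0$, the vector operator $e_z$ connects $j$ only to $j'=j\pm1$. In both cases
\[
\big(2h(j')-2h(j)\big)\big(j'(j'+1)-j(j+1)\big)=4 .
\]
Hence $[H_m,X_k]=[H_m,Y_k]=-2e_z=e_{m+1,m+1}-e_{mm}$. Summing over $m$ with weights $1$ and $m$ gives (\ref{boost}).
\end{proof}

The relations (\ref{hecke}) define the graded Hecke algebra $\mathbb H_N$. Symmetric polynomials in the $X_k$ are central in it. A \emph{weight} of a module is a joint eigenvalue $(\xi_1,\dots,\xi_N)$ of the $X_k$. A \emph{string} of length $n$ and centre $\gamma\in\mathbb C$ is the sequence
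\[
\big(\gamma+\tfrac{n-1}2,\ \gamma+\tfrac{n-3}2,\ \dots,\ \gamma-\tfrac{n-1}2\big).
\]
It is the weight of a one dimensional $\mathbb H_n$-module on which every $s_k=-1$.

We use the Langlands-Zelevinsky classification \cite{LZ} in the following form.
\begin{quote}
Every irreducible $\mathbb H_N$-module is a quotient of a module induced from a product of string modules whose centres satisfy ${\rm Re}\,\gamma_1\le\dots\le{\rm Re}\,\gamma_r$.
\end{quote}
In particular, the concatenation of these strings is a weight of the irreducible module.

\subsection{Bound states}
A \emph{band} on an open interval $I$ is a family $\psi_p=e^{ipx_{\min}}u_p$ such that $u_p$ and all its $p$-derivatives decay faster than every power of $d$, locally uniformly in $p$. Its wave packets $\int f(p)\psi_p\,dp$, with $f\in C_c^\infty(I)$, are rapid. By uniqueness of the Fourier transform, the translation invariant identities of Lemma \ref{L2} then hold at each $p$.

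For $N\ge2$, the operator $Y_k$ maps a traceless band to a band. Indeed, tracelessness allows us to replace $\sum_{n>x_k}$ in (\ref{X}) by $-\sum_{n\le x_k}$. Choose the form in which $n$ moves away from one fixed other pair. Every term then has diameter at least $d/2$, and the diameter grows linearly with $n$.

\begin{lemma}\label{L3}
If $\sigma_{\mu\nu}(p_0)$ contains a discrete eigenvalue, then $\mu=\nu=(1^N)$ and the eigenvalue is $\varepsilon_N(p_0)$.
\end{lemma}
\begin{proof}
The case $N=1$ is immediate, so let $N\ge2$.

\medskip\noindent\emph{Step 1: the eigenvectors form bands.}
By analytic perturbation theory \cite{RS}, the eigenvalue continues to an analytic discrete branch $E(p)$. Choose an interval $I$ near $p_0$ on which no different branch crosses it. Let $\mathcal E_p$ be the eigenspace of type $(\mu,\nu)$.

For small $\delta$, the operator $e^{\delta d}H(p)e^{-\delta d}$ is close in norm to $H(p)$. Hence the kernels of the resolvent and of its $p$-derivatives decay exponentially in $d$. The same is true of the finite rank Riesz projection onto $\mathcal E_p$. Applying this projection to finitely supported vectors, and shrinking $I$, we obtain bands that span $\mathcal E_p$.

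\medskip\noindent\emph{Step 2: they generate a finite dimensional module.}
Let $\mathcal M^n$ be the span of all products of at most $n$ operators $Y_k$ applied to $\mathcal E$. We claim that it consists of traceless bands of energy $E(p)$. It is permutation invariant, so only the contraction $C=C_{NN}$ needs to be checked.

Suppose that $Y_N^n\mathcal E$ consists of bands. The operator $CY_N^n$ commutes with $H$, with translations and with $\Sym_{N-1}\times\Sym_{N-1}$. So $CY_N^n\mathcal E_p$ consists of eigenvectors with $N-1$ pairs, energy $E(p)$ and momentum $p$. Their types are obtained from $(\mu,\nu)$ by removing one box from each partition. If such a vector were nonzero, we could add a magnon of zero momentum and zero energy. Lemma \ref{L1} would then put $E(p)$ in the essential part of $\sigma_{\mu\nu}(p)$, a contradiction. Therefore
\begin{equation}\label{van}
CY_N^n\mathcal E=0 .
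\end{equation}

For $n=0$ this starts an induction. If the claim holds for $\mathcal M^n$, then $\mathcal M^{n+1}$ consists of bands of energy $E(p)$. By (\ref{hecke}) the $Y_k$ commute up to terms of lower degree, so
\[
\mathcal M^{n+1}=\mathcal M^n+\sum_{k<N}Y_k\mathcal M^n+Y_N^{n+1}\mathcal E .
\]
The contraction $C$ annihilates the three parts by the induction hypothesis, (\ref{CY}) and (\ref{van}) respectively. This proves the claim.

Thus $\mathcal M_p=\mathbb C[X_1,\dots,X_N]\,\mathcal E_p$ is an $\mathbb H_N$-module of traceless decaying eigenfunctions. Symmetric polynomials in the $X_k$ preserve the type $(\mu,\nu)$, so they map $\mathcal E_p$ to itself. All polynomials form a finitely generated module over the symmetric ones. Hence $\mathcal M_p$ is spanned by finitely many bands. After shrinking $I$ again, it has constant dimension and an orthonormal frame of bands. By Lemma \ref{L2} the action of $\mathbb H_N$ on $\mathcal M_p$ is closed under adjoints, so $\mathcal M_p$ is a direct sum of irreducible modules.

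\medskip\noindent\emph{Step 3: the weights move with $p$.}
The operator $K-x_{\min}H$ is translation invariant and its coefficients are $O(d)$. On wave packets, $x_{\min}$ acts as $i\partial_p$. In the orthonormal frame, the compression of $K$ to $\mathcal M$ is therefore $iE(p)\partial_p+\Gamma(p)$, for a smooth matrix $\Gamma$. Both $X_k$ and $X_k^\dagger$ preserve $\mathcal M$, so (\ref{boost}) gives the matrix equation
\[
iE\,\frac{dX_k}{dp}+[\Gamma,X_k]=-1 .
\]
Its trace shows that $E\ne0$, and hence $E>0$. The equation also shows that $X_k-i\int^p dp'/E(p')$ has a constant spectrum. So every eigenvalue of $X_k$ moves monotonically in the imaginary direction. For all but finitely many $p\in I$, no $X_k$ has the eigenvalue $\pm\frac12$. We fix such a $p$.

\medskip\noindent\emph{Step 4: weight vectors are nonzero plane waves in the ordered region.}
Let $\psi\in\mathcal M_p$ be a nonzero vector of weight $\xi$, and put
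\[
z_k=\frac{\xi_k+\frac12}{\xi_k-\frac12}\ \in\ \mathbb C\setminus\{0\}.
\]
For $1\le k\le N$, let $\mathcal C_k$ be the set of configurations with
\[
\max(x_1,\dots,x_k)<x_{k+1}<\dots<x_N .
\]
Thus $\mathcal C_N$ contains all configurations, and $\mathcal C_1$ is the region $x_1<\dots<x_N$.

Suppose that $x_l<x_j$ for all $l<j$ and $x_l>x_j$ for all $l>j$. Then (\ref{X}) reduces to $(\xi_j+\frac12)\psi=-\sum_{n>x_j}\psi|_n$, where the whole pair at $x_j$ is moved to $n$. Subtract this equation at $x_j$ and at $x_j+1$, assuming that the latter site is empty. We find that moving the pair one step to the right multiplies $\psi$ by $z_j$. This applies on $\mathcal C_k$ to each $j>k$, and on $\mathcal C_1$ to every $j$. For each assignment of the barred slots, therefore,
\begin{equation}\label{plane}
\psi={\rm const}\cdot z_1^{x_1}\cdots z_N^{x_N}\qquad\text{on }\mathcal C_1 .
\end{equation}

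We now show that if $\psi$ vanishes on $\mathcal C_{k-1}$, then it vanishes on $\mathcal C_k$. For $k<N$, shifting the last $N-k$ pairs to the right multiplies $\psi$ by a nonzero factor. So we may fix these pairs and assume that $x_1,\dots,x_k\le x_{k+1}-2$. There (\ref{X}) reads
\begin{equation}\label{rec}
(\xi_k+\tfrac12)\psi=\sum_{l<k,\ x_l>x_k}s_{kl}\psi-\sum_{l:\,\bar x_l=x_k}\ \sum_{n>x_k}\psi\big|_{x_k=\bar x_l=n}.
\end{equation}
The terms with $\max_{i<k}x_i<n<x_{k+1}$ lie in $\mathcal C_{k-1}$ and vanish. For each $l$, the terms with $n\ge x_{k+1}$ sum to zero. To see this, evaluate the $X_k$ equation with the pair $(k,\bar l)$ placed at $x_{k+1}-1$, which is a configuration in $\mathcal C_{k-1}$. For $k=N$ we read $x_{N+1}=\infty$, and there are no such terms.

Every remaining term on the right of (\ref{rec}) lies in the same set of configurations and has a strictly larger value of $x_k-\max_{i<k}x_i$. Where this quantity is positive, $\psi=0$ by assumption. Since $\xi_k\neq-\frac12$, downward induction on it gives $\psi=0$ on $\mathcal C_k$.

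As $\psi\ne0$, one of the constants in (\ref{plane}) is nonzero. The value of the momentum and square summability then give
\begin{equation}\label{decay}
z_1\cdots z_N=e^{ip},\qquad |z_1\cdots z_k|>1>|z_{k+1}\cdots z_N|\quad(1\le k<N).
\end{equation}

\medskip\noindent\emph{Step 5: there is only one string.}
Take an irreducible summand of $\mathcal M_p$, and in it the weight made of $r$ strings with ${\rm Re}\,\gamma_1\le\dots\le{\rm Re}\,\gamma_r$. Along a string of length $n$, the product of the $z_k$ is $(\gamma+\frac n2)/(\gamma-\frac n2)$. Its modulus is above or below $1$ according as ${\rm Re}\,\gamma$ is positive or negative. If $r\ge2$, then (\ref{decay}) forces ${\rm Re}\,\gamma_1>0>{\rm Re}\,\gamma_r$, which contradicts the ordering.

Hence $r=1$, and every summand is the sign representation of $\Sym_N$. This shows that $\mu=(1^N)$. Exchanging $x$ and $\bar x$ gives $\nu=(1^N)$.

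Finally, (\ref{decay}) gives $\gamma=-\frac{iN}2\cot\frac p2$. Applying $H$ to (\ref{plane}) at well separated positions, we get
\[
E(p)=\sum_k\big(2-z_k-z_k^{-1}\big)=\sum_k\Big(\frac1{\xi_k+\frac12}-\frac1{\xi_k-\frac12}\Big)=\frac{N}{\frac{N^2}4-\gamma^2}=\varepsilon_N(p).
\]
By analyticity this also holds at $p_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The statement about discrete eigenvalues is Lemma \ref{L3}. We prove (\ref{spec}) by induction on $N$, the case $N=1$ being immediate.

Let $I_Q$ be the representation of $\Sym_N$ induced from the sign representation of $\prod_i\Sym_{Q_i}$. By Young's rule, $I_Q$ contains $\mu$ if and only if $Q\dom\mu'$. Lemma \ref{L1}, the induction hypothesis and induction in stages show that the essential spectrum is the union of $\Sigma_Q(p)$ over those $Q$ with at least two parts for which $I_Q$ contains both $\mu$ and $\nu$.

The remaining partition $Q=(N)$ occurs in (\ref{spec}) only for $\mu=\nu=(1^N)$. That sector is the $N$-magnon sector of the Heisenberg ferromagnet, whose spectrum contains $\varepsilon_N(p)$ \cite{BT}. By Lemma \ref{L3} there are no other discrete points.
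\end{proof}

\subsection{Multispin magnons}
Now fix the occupation numbers of all the oscillators. Let $\alpha_1,\alpha_2$ be those of $\mathbf a_1,\mathbf a_2$, and let $\beta_1,\beta_2$ be those of $\mathbf b_1,\mathbf b_2$. With $t_+=\max(t,0)$, define $R_0=N$ and, for $k\ge1$,
\begin{equation}
R_k=\max\Big\{\sum_i(\alpha_i-k)_+,\ \sum_i(\beta_i-k)_+\Big\},\qquad Q^*_k=R_{k-1}-R_k .
\end{equation}
The sequence $R_k$ is convex and decreases to zero, so $Q^*$ is a partition of $N$.

\begin{theorem}\label{T2}
At these occupation numbers, the spectrum of $H(p)$ is $\bigcup_{Q\dom Q^*}\Sigma_Q(p)$. Its lowest point is $\min\Sigma_{Q^*}(p)$. If some bosonic oscillator occurs more than once, there is no discrete eigenvalue.
\end{theorem}
\begin{proof}
By Theorem \ref{T1}, a partition $Q$ contributes if and only if $I_Q$ contains a vector with the symmetry of the $A$ oscillators and also a vector with the symmetry of the $B$ oscillators. By Mackey's formula, the first condition says that the $A$ oscillators can be distributed among clusters of sizes $Q_i$ with no boson repeated inside a cluster.

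In such a distribution, any $k$ clusters contain at most $k$ copies of each boson. Hence
\begin{equation}\label{part}
Q_1+\dots+Q_k\le N-\sum_i(\alpha_i-k)_+\qquad(k\ge1).
\end{equation}
Equality holds for all $k$ if we put every fermion in the first cluster and the $k$th copy of each boson in the $k$th cluster. By Young's rule, any partition dominated by an allowed one is allowed. So (\ref{part}) is also sufficient. Combining it with the same condition for $B$ gives $Q\dom Q^*$. A repeated boson excludes the type $\mu=\nu=(1^N)$, which proves the last statement.

For two clusters with $a+b=n$, direct minimisation gives
\begin{equation}\label{two}
\min\Sigma_{(a,b)}(p)=\frac2a+\frac2b-2\Big|\frac1a+\frac{e^{ip}}b\Big|=\frac{8\sin^2\frac p2}{n+\sqrt{n^2-4ab\sin^2\frac p2}} .
\end{equation}
The last expression increases with $ab$, and at $b=0$ it equals $\varepsilon_n(p)$. Moving one unit from a cluster to another that is at least as large therefore never raises $\min\Sigma_Q(p)$. Such moves generate the dominance order, so the minimum is reached at $Q^*$.
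\end{proof}

There are $(4N)^2$ choices of occupation numbers with no repeated boson. They make up the multiplet of \cite{CDO}. In every other case, (\ref{two}) shows that for $p\not\equiv0$ the lowest energy lies strictly above the BPS value $\varepsilon_N(p)$.

Consider now $J=J_2+J_3$ scalars and $S=S_1+S_2\ge1$ derivatives in the $PSU(1,2|3)$ sector, together with all the states that mix with them. Here $N=J+S$, $\alpha=(S_1,S_2)$ and $\beta=(S,0)$. So $R_k=(S-k)_+$ for $k\geq1$, and
\[
Q^*=(J+1,1^{S-1}).
\]

It remains to minimise over the momenta. Let $\theta$ be the momentum of the large cluster and $q_i$ those of the single magnons, all taken in $[-\pi,\pi]$. For $p\in[0,\pi]$, their absolute values add up to at least $p$. We may therefore take them to be nonnegative with sum $p$. If $q_i>\theta$, exchanging the two does not raise the energy, so we may assume that $q_i\le\theta$ for all $i$. Then $q_i\le\pi/2$, where $\varepsilon_1$ is convex, and the $q_i$ may be taken equal to a common value $q\le p/S$. We obtain
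\begin{equation}\label{exact}
E_{\min}=\min_{0\le q\le p/S}\Big[\varepsilon_{J+1}\big(p-(S-1)q\big)+(S-1)\,\varepsilon_1(q)\Big],
\end{equation}
which is (\ref{main}). The three spin case posed in \cite{R} is $S_2=J_3=0$.

We note three consequences of (\ref{exact}).
\begin{itemize}
\item For $S=1$ it gives the BPS energy $\varepsilon_{J+1}(p)$, in agreement with \cite{CDO,BV}. For $S=2$ it gives (\ref{two}) with $(a,b)=(J+1,1)$. For $J=0$ it gives $4S\sin^2\frac p{2S}$.
\item At $p=\pi$, the bracket equals $\frac4{J+1}\big(1-\sin^2\frac{(S-1)q}2\big)+4(S-1)\sin^2\frac q2$. Since $|\sin nt|\le n|\sin t|$, we have $E_{\min}=4/(J+1)$ for $1\le S\le J+2$. For $S>J+2$, a small $q>0$ lowers the energy. This is the finite charge form of the transition at $S=J$ in (\ref{kepler}).
\item Let $J,S\to\infty$ at fixed ratio, and put $\theta=p-(S-1)q$. Uniformly in $\theta\in[0,p]$, the bracket in (\ref{exact}) differs from the one in (\ref{cl}) by $O(N^{-2})$. Hence
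\begin{equation}
E_{\min}=E_{cl}+O(N^{-2}),
\end{equation}
while $E_{cl}$ is of order $1/N$ for $p\neq0$. The chain and the string agree for every $p$ and every ratio $S/J$, with no adjustable constant.
\end{itemize}

\section{Summary and final remarks}
We have found the spectrum of the infinite one loop chain in every symmetry sector, and with it the exact multispin dispersion relation (\ref{main}) of planar $PSU(1,2|3)$ Spin-Matrix theory. The chain and the string give the same picture. At the bottom of the spectrum the scalars form a single bound state, which holds one derivative. The remaining $AdS_5$ spin is carried by unbound magnons. Classically, this is why the infimum in Proposition \ref{P} is not attained by a localised three spin soliton.

The results concern the planar theory at infinite length, with finitely many excitations. Theorem \ref{T1} determines the spectrum as a set, together with its discrete part. It does not exclude eigenvalues embedded in the continuum of their own symmetry sector, and it does not assert completeness of the scattering states. These questions remain for future work, as does the extension beyond one loop.

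\begin{thebibliography}{99}
\bibitem{HO} T. Harmark and M. Orselli, arXiv:1409.4417.
\bibitem{HHO} T. Harmark, J. Hartong and N. A. Obers, arXiv:1705.03535; T. Harmark, J. Hartong, L. Menculini, N. A. Obers and Z. Yan, arXiv:1810.05560.
\bibitem{HHOO} T. Harmark, J. Hartong, N. A. Obers and G. Oling, arXiv:2011.02539.
\bibitem{BHM} N. Beisert, hep-th/0511082; D. M. Hofman and J. M. Maldacena, hep-th/0604135.
\bibitem{Dorey} N. Dorey, hep-th/0604175.
\bibitem{CDO} H.-Y. Chen, N. Dorey and K. Okamura, hep-th/0610295.
\bibitem{BV} D. Berenstein and S. E. V\'azquez, arXiv:0707.4669.
\bibitem{MTT} J. A. Minahan, A. Tirziu and A. A. Tseytlin, hep-th/0606145; S. Ryang, hep-th/0610037.
\bibitem{BT} D. Babbitt and L. Thomas, Commun. Math. Phys. 54 (1977) 255; H. Bethe, Z. Phys. 71 (1931) 205.
\bibitem{R} D. Roychowdhury, \emph{Multispin magnons from Spin-Matrix strings on $AdS_5\times S^5$}, arXiv:2010.05179.
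\bibitem{R2} D. Roychowdhury, arXiv:2101.06513.
\bibitem{DAS} V. G. Drinfeld, Funct. Anal. Appl. 20 (1986) 58; T. Arakawa and T. Suzuki, J. Algebra 209 (1998) 288.
\bibitem{DNW} L. Dolan, C. R. Nappi and E. Witten, hep-th/0308089.
\bibitem{Tet} M. G. Tetel'man, Sov. Phys. JETP 55 (1982) 306.
\bibitem{HOp} G. J. Heckman and E. M. Opdam, Ann. Math. 145 (1997) 139.
\bibitem{LL} M. Kruczenski, hep-th/0311203; B. Stefa\'nski and A. A. Tseytlin, hep-th/0404133.
\bibitem{TW} J. Tjon and J. Wright, Phys. Rev. B 15 (1977) 3470.
\bibitem{Beisert} N. Beisert, hep-th/0307015; hep-th/0407277, Appendix F.
\bibitem{Zwiebel} B. I. Zwiebel, arXiv:1111.0083.
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV}, Academic Press (1978), Chapters XII and XIII.
\bibitem{LZ} A. V. Zelevinsky, Ann. Sci. \'Ec. Norm. Sup\'er. 13 (1980) 165; J. D. Rogawski, Invent. Math. 79 (1985) 443; S. Evens, Proc. Amer. Math. Soc. 124 (1996) 1285.
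\end{thebibliography}
\end{document}
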